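\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Range of Transient and Recurrent Walks on Free Products]{Range of Transient and Recurrent Random Walks on Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the range of random walks on free products of graphs with no assumption on the spectral radius. For loop-free factors the asymptotic range always exists and has an explicit formula. It is positive, even for recurrent walks, unless the graph is a line. With loops, existence holds under an $L\log L$ condition which is needed only for null recurrent walks and is optimal. For null recurrent walks with finite factors, the line excepted, the fluctuations have order $\sqrt n\log n$ and are half-normal. Every transient walk has spectral radius less than one, and there the range is analytic in all transition probabilities, without constant support.
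\end{abstract}

\maketitle

\section{Introduction}

Consider two Markov chains with transition matrices $P_1,P_2$ on disjoint countable sets $V_1,V_2$, where $|V_i|\ge2$. Fix roots $o_i\in V_i$ from which all states are accessible, and put $V_i^\times:=V_i\setminus\{o_i\}$. Loops are allowed. The free product $V=V_1*V_2$ consists of the finite words whose letters come alternately from $V_1^\times$ and $V_2^\times$. Given $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$, the random walk $(X_n)_{n\in\N_0}$ starts at the empty word $o$, and in each step it modifies the end of the word according to $P_i$ with probability $\alpha_i$. Our subject is the range $\R_n:=|\{X_0,\dots,X_n\}|$.

On a group, $\R_n/n$ converges almost surely to the probability of never returning to the starting point; see Dvoretzky and Erd\H{o}s \cite{DE} and Guivarc'h \cite{Gu}. In particular, the limit vanishes for recurrent walks. On inhomogeneous graphs even $\E[\R_n]/n$ may oscillate, as Okamura \cite{Ok} has shown. For free products, Gilch \cite{G22} proved that $\R_n/n$ has a positive almost sure limit, provided that
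\begin{equation}\label{eq:hyp}
G(o,o|z):=\sum_{n\ge0}\P[X_n=o]\,z^n\ \text{ has radius of convergence }>1.
\end{equation}
Under \eqref{eq:hyp} he also obtained a central limit theorem, and analyticity of the limit for walks of constant support which depend on finitely many parameters. The same hypothesis underlies his work on the drift, the capacity of the range and the entropy \cite{G07,G24,G25}. It is also the basic assumption of Gilch and Oppelmayer \cite{GO}, who recently extended the law of large numbers to cone-additive functions. On the recurrent side, the closest work is that of A\"id\'ekon and de Raph\'elis \cite{AR} on the critically biased walk on a Galton--Watson tree. It shows that the range of that walk grows linearly, in the sense of convergence in probability.

We remove \eqref{eq:hyp} and find out what happens when it fails. Throughout, $j$ denotes the index other than $i$. Let $(Y_n)$ be the chain on $V_i$ and $\tau_i:=\inf\{n\ge1: Y_n=o_i\}$. It starts at $o_i$ unless a subscript says otherwise. Put
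\[
a_i:=\E[\tau_i]-1\in(0,\infty],\qquad \kappa:=a_1a_2,\qquad f_i(s):=\E[s^{\tau_i-1};\tau_i<\infty].
\]
Let $(\xi_1,\xi_2)$ be the minimal non-negative solution of $\xi_i=\alpha_i+\alpha_j\xi_if_j(\xi_j)$, $i=1,2$. For $g\in V_i^\times$ set
\begin{equation}\label{eq:letters}
\begin{gathered}
\lambda(g):=\sum_{n\ge1}\xi_i^n\,\P[Y_n=g,\tau_i>n],\qquad \chi(g):=\E_g[\xi_i^{\tau_i};\tau_i<\infty],\\
c(g):=\frac{\xi_i}{\alpha_i}\sum_{n\ge0}\xi_i^n\,\P_g[Y_n=g,\tau_i>n].
\end{gathered}
\end{equation}
If $\kappa\ge1$, the sums $A_i:=\sum_{g\in V_i^\times}\lambda(g)$ will be seen to satisfy $A_1A_2=1$. In this case let $Z_0,Z_1,\dots$ be random letters taken alternately from the two factors, with $\P[Z_0\in V_i^\times]=A_i/(1+A_i)$. Given their factors they are independent, with law $\mu_i:=\lambda/A_i$ on $V_i^\times$. Define
\begin{equation}\label{eq:formula}
\rr:=\E\Bigl[\frac1\Gamma\Bigr],\qquad \Gamma:=\sum_{k\ge0}c(Z_k)\prod_{l<k}\chi(Z_l)\lambda(Z_l)\in[1,\infty].
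\end{equation}

\begin{Th}\label{thm:lln}
\begin{enumerate}
\item If $\kappa<1$, the walk is positive recurrent and $\R_n/n\to0$ almost surely.
\item If $\kappa=1$, the walk is null recurrent. If moreover
\begin{equation}\label{eq:llogl}
\E[\tau_i\log\tau_i]<\infty\quad\text{for }i=1,2,
\end{equation}
then $\R_n/n\to\rr$ almost surely, and $\rr>0$ unless $|V_1|=|V_2|=2$.
\item If $\kappa>1$, then \eqref{eq:hyp} holds and $\R_n/n\to\rr>0$ almost surely.
\end{enumerate}
\end{Th}

Thus \eqref{eq:hyp} is equivalent to transience. In part (3) this equivalence and the formula for the limit are new; given \eqref{eq:hyp}, existence of the limit is the theorem of \cite{G22}. If there are no loops, which is the standing convention of \cite{G22,GO}, then $\tau_i\ge2$ and $\kappa\ge1$. Equality holds exactly when both factors are \emph{stars}, that is, $p_i(g,o_i)=1$ for all $g\in V_i^\times$. Hence no hypothesis is left in that setting:

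\begin{Cor}
If the factors have no loops, then $\R_n/n\to\rr$ almost surely, and $\rr>0$ unless $|V_1|=|V_2|=2$.
\end{Cor}

With loops the unconditional statement is false, and \eqref{eq:llogl} is the best possible moment condition:

\begin{Th}\label{thm:sharp}
Let $\varphi:\N\to[1,\infty)$ satisfy $\varphi(t)/\log t\to0$. There is a free product with $\kappa=1$ and $\E[\tau_i\varphi(\tau_i)]<\infty$, $i=1,2$, for which $\R_n/n$ does not converge in distribution.
\end{Th}

The next result concerns fluctuations. We write $\mathcal N$ for a standard normal variable and $\pi_i:=1/\E[\tau_i]$. Condition \eqref{eq:U} below holds for all null recurrent walks with finite factors or with loop-free factors.

\begin{Th}\label{thm:clt}
\begin{enumerate}
\item If $\kappa>1$, then $(\R_n-n\rr)/\sqrt n\xrightarrow{\mathcal D}\sigma\mathcal N$ for some $\sigma\ge0$. We have $\sigma>0$ if and only if some factor contains a closed path.
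\item Let $\kappa=1$, exclude $|V_1|=|V_2|=2$, and assume
\begin{equation}\label{eq:U}
\sup_{g\in V_i}\E_g[\tau_i]<\infty\quad\text{for }i=1,2.
\end{equation}
Then there is a slowly varying function $\Lambda$ with $\Lambda(L)\to\infty$ such that
\[
\frac{n\rr-\R_n}{\sqrt n\,\Lambda(\sqrt n)}\xrightarrow{\mathcal D}\varsigma\,|\mathcal N|,
\qquad\text{where }\ \varsigma^2:=\sum_{i=1}^2\frac{\pi_i^3}{\alpha_i}\,\E[\tau_i(\tau_i-1)].
\]
If $H\in(0,\infty]$ is the sum of the Shannon entropies of $\mu_1$ and $\mu_2$, then $\Lambda(\sqrt n)/\log n\to\rr/(2\pi_1\pi_2H)$.
\end{enumerate}
\end{Th}

The convergence in part (1) is the central limit theorem of \cite{G22}, now for every transient walk. We include a short proof because its ingredients are needed for the last result. Let $\mathfrak B$ be the Banach space of pairs $(Q_1,Q_2)$ of matrices on $V_1$ and $V_2$, with norm $\max_i\sup_g\sum_b|Q_i(g,b)|$. We identify a walk with $(\alpha_1P_1,\alpha_2P_2)\in\mathfrak B$. Here inaccessible states are permitted, so that edges may appear and disappear.

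\begin{Th}\label{thm:analytic}
The transient walks form a relatively open subset of the set of all walks. Near each of them, $\rr$ and $\sigma^2$ are restrictions of real-analytic functions on an open subset of $\mathfrak B$.
\end{Th}

We use the generating function calculus for free products of Cartwright and Soardi \cite{CS} and Woess \cite{W86}, as developed for graphs in \cite{G07}. The system for $\xi_1,\xi_2$ is the extinction equation of a two-type branching process. Related descriptions are familiar for pushdown automata \cite{BKKV}, and related recurrence criteria for trees with finitely many cone types \cite{NW}. For transient walks we use regeneration times, as in \cite{G22}, and bound their tails in the manner usual for ballistic walks; compare \cite{SZ}. Null recurrent walks have no such times. We treat them by estimating a discounted number of new vertices, uniformly in the past.

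Section \ref{sec:free} contains the generating functions and the recurrence criterion. Theorems \ref{thm:lln} and \ref{thm:sharp} are proved in Section \ref{sec:lln}, Theorem \ref{thm:clt} in Section \ref{sec:clt} and Theorem \ref{thm:analytic} in Section \ref{sec:analytic}. Section \ref{sec:remarks} collects examples and open points.

\section{Free Products and Random Walks}\label{sec:free}

\subsection{Free Products of Graphs}
For $x=x_1\dots x_n\in V$ we write $\|x\|:=n$, and $\delta(x):=i$ if $x_n\in V_i^\times$. We put $\delta(o):=0$. The set of non-empty words with first letter in $V_i^\times$ is $V_i^*$, and the \emph{cone} $C(x)$ is the set of words with prefix $x$. For $\delta(w)\ne i$ we put $wo_i:=w$ and call $wV_i$ an \emph{$i$-block}. For each $i$, the $i$-blocks partition $V$.

\subsection{Random Walks on Free Products}
From a vertex $wg$ of the block $wV_i$ the walk moves to $wb$, $b\in V_i$, with probability $\alpha_ip_i(g,b)$. This is a \emph{step of type $i$}, and we regard the types as part of the trajectory. The transition operator is $P$ and the natural filtration is $(\F_n)$. The walk can enter or leave $C(x)$ only at $x$.

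If $\delta(w)\ne i$, an \emph{$i$-excursion from $w$} starts at $w$ with a step of type $i$ and lasts until the next visit to $w$, possibly forever. It stays in $\{w\}\cup wV_i^*$. Once the prefix $w$ is deleted, its law does not depend on $w$. Positive constants $C,C'$ may depend on the walk and change from line to line.

\subsection{Generating Functions}
Let $G(x,y|z):=\sum_n\P_x[X_n=y]z^n$. Let $u_i(z)$ be the generating function of the length of an $i$-excursion, with infinite excursions contributing $0$. For a walk started at $x$ with $\delta(x)=i$, let $\xi_i(z)$ be the generating function of the number of steps up to and including the first step of type $i$ made from $x$. Before that step the walk performs $j$-excursions from $x$. Therefore
\begin{equation}\label{eq:system}
\xi_i(z)=\alpha_iz+\alpha_ju_j(z)\xi_i(z),\qquad u_i(z)=zf_i(\xi_i(z)).
\end{equation}
These are identities between power series with non-negative coefficients, and $0<\xi_i(z)\le z$ for $0<z\le1$. Induction on the degree of the partial sums gives, for $z>0$ and $s_1,s_2\ge0$,
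\begin{equation}\label{eq:super}
\alpha_iz+\alpha_jzf_j(s_j)s_i\le s_i\ \ (i=1,2)\quad\Longrightarrow\quad \xi_i(z)\le s_i\ \ (i=1,2).
\end{equation}
In particular $\xi_i(1)=\xi_i$.

Define $\lambda_z,\chi_z,c_z$ by \eqref{eq:letters}, with $\xi_i(z)$ in place of $\xi_i$ and $\alpha_iz$ in place of $\alpha_i$. Extend $\lambda_z$ and $\chi_z$ multiplicatively to words. For $x\ne o$, let $\gamma_z(x)$ be the Green function at $(x,x)$ of the walk killed at $o$. The subscript $z$ is omitted when $z=1$. The next lemma collects standard path decompositions.

\begin{Lemma}\label{lem:gf}
Let $x=x_1\dots x_n\ne o$. The paths from $o$ to $x$ which do not return to $o$ have generating function $\lambda_z(x)$. Those among them which visit $x$ only at the end have generating function $\lambda_z(x)/\gamma_z(x)$. Moreover,
\begin{align}
G(o,x|z)&=G(o,o|z)\lambda_z(x),\label{eq:Gox}\\
\gamma_z(x)&=\sum_{k=1}^nc_z(x_k)\prod_{l>k}\chi_z(x_l)\lambda_z(x_l),\label{eq:gamma}\\
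G(x,x|z)&=\gamma_z(x)+\chi_z(x)G(o,o|z)\lambda_z(x).\label{eq:Gxx}
\end{align}
\end{Lemma}

\begin{proof}
Record only the steps made in a block $wV_i$. A step from a vertex other than $w$, together with the $j$-excursions preceding it, carries the weight $\xi_i(z)$ times its $P_i$-probability. The $j$-excursions at a terminal vertex other than $w$ contribute $\xi_i(z)/(\alpha_iz)$, by \eqref{eq:system}. So for $g\in V_i^\times$:
\begin{itemize}
\item $\lambda_z(g)$ counts the paths from $w$ to $wg$ without return to $w$;
\item $\chi_z(g)$ counts the first passages from $wg$ to $w$;
\item $c_z(g)$ counts the closed paths at $wg$ which avoid $w$.
\end{itemize}
Splitting at the last visits to the prefixes of $x$ gives the first claim and \eqref{eq:Gox}. Splitting at the first visit to $x$ gives the second claim. For \eqref{eq:gamma} and \eqref{eq:Gxx}, split a closed path at $x$ at its first and last visit to the shortest prefix of $x$ that it meets.
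\end{proof}

Put $\hat a_i(s):=\sum_{n\ge1}s^n\P[\tau_i>n]$ and $A_i(z):=\sum_{g\in V_i^\times}\lambda_z(g)=\hat a_i(\xi_i(z))$. Then
\begin{equation}\label{eq:level}
\sum_{x\in V_i^*,\,\|x\|=n}\lambda_z(x)=A_i(z)^{\lceil n/2\rceil}A_j(z)^{\lfloor n/2\rfloor}.
\end{equation}
For $0<z<1$, let $\nu_z(x):=(1-z)G(o,x|z)$ be the law of the walk at an independent geometric time. By \eqref{eq:Gox} and \eqref{eq:level} we have $A_1(z)A_2(z)<1$ and
\begin{equation}\label{eq:nu}
\begin{gathered}
\nu_z(o)=\frac{1-A_1(z)A_2(z)}{(1+A_1(z))(1+A_2(z))},\\
\nu_z(\|x\|>2l)=(1-\nu_z(o))\,\bigl(A_1(z)A_2(z)\bigr)^l .
\end{gathered}
\end{equation}
Let $\mathcal R(z):=(1-z)^2\sum_n\E[\R_n]z^n$. The first visit to $x$ has generating function $G(o,x|z)/G(x,x|z)$, so
\begin{equation}\label{eq:abel}
\mathcal R(z)=\sum_{x\in V}\frac{\nu_z(x)}{G(x,x|z)}.
\end{equation}
If $\R_n/n$ converges in distribution, then $\mathcal R(z)$ tends to the mean of the limit as $z\uparrow1$.

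Finally, $1-f_i(s)=(1/s-1)\hat a_i(s)$ for $0<s<1$. With $\eta_i(z):=\alpha_i(1/\xi_i(z)-1)$, the system \eqref{eq:system} becomes
\begin{equation}\label{eq:eta}
\eta_i(z)=\frac1z-1+\alpha_j\bigl(1-f_j(\xi_j(z))\bigr)=\frac1z-1+A_j(z)\eta_j(z),
\end{equation}
where the second equality holds whenever $\xi_j(z)<1$.

\subsection{Recurrence and Transience}

\begin{Prop}\label{prop:type}
If $\kappa\le1$, then $\xi_1=\xi_2=1$, and the walk is positive recurrent for $\kappa<1$ and null recurrent for $\kappa=1$. If $\kappa>1$, there are $z_0>1$ and $\bar s<1$ such that
\[
\xi_i(z_0)\le\bar s,\qquad u_i(z_0)\le\bar s\qquad(i=1,2)
\]
for all walks in a $\mathfrak B$-neighbourhood of the given one. In particular $G(o,o|z_0)\le1/(1-\bar s)$. For $\kappa\ge1$ we have $A_1A_2=1$.
\end{Prop}

\begin{proof}
If $\xi_1,\xi_2<1$, then \eqref{eq:eta} at $z=1$ gives $A_1A_2=1$.

Let $\kappa\le1$. Then $f_i(1)=1$, so $\xi_j=1$ implies $\xi_i=1$ by \eqref{eq:eta}. The case $\xi_1,\xi_2<1$ is impossible, since it would give $1=A_1A_2<a_1a_2$. Hence $\xi_i=u_i(1)=1$ and $A_i=a_i$, and the walk is recurrent. Its mean return time is $\sum_x\lambda(x)$, which by \eqref{eq:level} is finite exactly when $\kappa<1$.

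Let $\kappa>1$. Choose $b_i\in(0,a_i)$ with $b_1b_2=1$. For $t>0$ put $t_1:=b_2t$ and $t_2:=t$, and define $s_i\in(0,1)$ by $\alpha_i(1/s_i-1)=t_i$. We have $t_i=b_jt_j$, and $\hat a_j(s)\uparrow a_j$ as $s\uparrow1$. So for small $t$ we get $t_i<\hat a_j(s_j)t_j$, which is equivalent to $\alpha_i+\alpha_jf_j(s_j)s_i<s_i$. Also $f_i(s_i)<1$. Hence there is $z_0>1$ with
\[
\alpha_iz_0+\alpha_jz_0f_j(s_j)s_i<s_i,\qquad z_0f_i(s_i)<1\qquad(i=1,2).
\]
Changing $P_i$ by $\eps$ in norm changes $\P[\tau_i=n]$ by at most $n\eps$. Thus $f_i(s_i)$ is continuous in $P_i$, and the inequalities persist, with a uniform margin, in a neighbourhood. Now apply \eqref{eq:super} and $G(o,o|z)=1/(1-\alpha_1u_1(z)-\alpha_2u_2(z))$.
\end{proof}

Theorem \ref{thm:lln}(1) follows from the ergodic theorem. Indeed, for every finite $S\subset V$, $\R_n$ is at most $|S|$ plus the time spent outside $S$.

\section{Existence of the Asymptotic Range}\label{sec:lln}

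\subsection{Identification of the Limit}
For a word $y$ with $\|y\|\ge k$, let $\Gamma_k(y)$ be the sum of the last $k$ terms of \eqref{eq:gamma} at $z=1$. It depends only on the last $k$ letters of $y$, and $\Gamma_k:=\Gamma_k(Z_{k-1}\dots Z_0)$ increases to $\Gamma$.

\begin{Lemma}\label{lem:abel}
Let $\kappa\ge1$ and $i\in\{1,2\}$. As $z\uparrow1$,
\[
\sum_{x\in V_i^*}\lambda_z(x)=\frac{A_i(z)(1+A_j(z))}{1-A_1(z)A_2(z)}\to\infty,\qquad
\frac{\sum_{x\in V_i^*}\lambda_z(x)/\gamma_z(x)}{\sum_{x\in V_i^*}\lambda_z(x)}\to\rr .
\]
\end{Lemma}

\begin{proof}
The first claim follows from \eqref{eq:level} and $A_1A_2=1$. Let $W_z$ be a random word of $V_i^*$ with law proportional to $\lambda_z$. Given its length, its letters are independent, and the length tends to infinity in probability. The last letter lies in $V_i^\times$ with probability $1/(1+A_j(z))$, which tends to $A_i/(1+A_i)$. Since $\lambda_z\uparrow\lambda$, the last $k$ letters of $W_z$ converge in total variation to $Z_{k-1}\dots Z_0$. Keeping only the last $k$ terms of \eqref{eq:gamma}, we get $\limsup\E[1/\gamma_z(W_z)]\le\E[1/\Gamma_k]$. This bound decreases to $\rr$.

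For the lower bound we use $\gamma_z\le\gamma$. For $z\ge1/2$ and every word $y\ne o$,
\[
\P[W_z\text{ ends with }y]\le\lambda_z(y)\,\frac{\sum_{x\in V}\lambda_z(x)}{\sum_{x\in V_i^*}\lambda_z(x)}\le C\lambda(y)\le C'\,\P[Z_{\|y\|-1}\dots Z_0=y].
\]
Call $y$ bad if $\|y\|>k$ and $1/\Gamma_k(y)-1/\gamma(y)>\eps$. Sum the last display over the bad words which have no shorter bad suffix. The events on the right are disjoint, so $\P[W_z\text{ is bad}]\le C'\P[1/\Gamma_k-1/\Gamma>\eps]$. Therefore
\[
\liminf_{z\uparrow1}\E[1/\gamma_z(W_z)]\ge\E[1/\Gamma_k]-\eps-C'\,\P[1/\Gamma_k-1/\Gamma>\eps].
\]
Let $k\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{The Transient Case}
Let $\kappa>1$. A time $n\ge1$ is a \emph{record} if $\delta(X_n)=1$ and $\|X_n\|>\|X_k\|$ for all $k<n$ with $\delta(X_k)=1$. The cone $C(X_n)$ is then unvisited before time $n$. A record is a \emph{regeneration time} if an infinite $2$-excursion starts at it. Denote these times by $T_0<T_1<\dots$. Let $\omega_k$ be the trajectory from $T_{k-1}$ to $T_k$, with the prefix $X_{T_{k-1}}$ deleted.

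Let $\mathcal W$ be the set of finite paths $\omega$ from $o$, with any moves inside blocks permitted, such that:
\begin{itemize}
\item $\omega$ starts with a step of type $2$, does not return to $o$, and ends at a record;
\item every earlier record is followed either by a step of type $1$ or by a later return of $\omega$ to the same vertex.
\end{itemize}
This set does not depend on the transition probabilities. We write $|\omega|$ for the length of $\omega$, $p(\omega)$ for the product of its transition probabilities, and $\rho(\omega)$ for the number of its distinct vertices other than $o$.

\begin{Prop}\label{prop:regen}
The $\omega_k$ are i.i.d.\ with $\P[\omega_k=\omega]=p(\omega)$ for $\omega\in\mathcal W$, and $\R_{T_k}-\R_{T_{k-1}}=\rho(\omega_k)$. Both $T_0$ and $|\omega_1|$ have exponential tails, uniformly over a $\mathfrak B$-neighbourhood of the walk.
\end{Prop}

\begin{proof}
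Take $z_0,\bar s$ from Proposition \ref{prop:type}. The constants below depend only on these and on a lower bound for $\alpha_2$. Since $A_i(z_0)\le1/(1-\bar s)$, \eqref{eq:Gox} and \eqref{eq:level} give
\begin{equation}\label{eq:ballistic}
\P[\|X_n\|\le k]\le z_0^{-n}\sum_{\|x\|\le k}G(o,x|z_0)\le z_0^{-n}C^{k+1}.
\end{equation}
Thus $\|X_n\|\to\infty$ and there are infinitely many records. All prefixes of $X_n$ have been visited by time $n$. Hence the word length at a record exceeds that at the previous record by at most $2$, and $\|X_n\|$ never exceeds the latest record length by more than $1$.

Let $S_1$ be the first record. Put $D_k:=1$ if the step after $S_k$ has type $1$, and otherwise let $D_k$ be the length of the $2$-excursion starting at $S_k$. If $D_k<\infty$, let $S_{k+1}$ be the first record after $S_k+D_k$. Given $\F_{S_k}$, the variable $D_k$ is infinite with probability $q:=\alpha_2(1-u_2(1))\ge\alpha_2(1-\bar s)$, and
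\[
\E[z_0^{D_k};D_k<\infty\mid\F_{S_k}]=\alpha_1z_0+\alpha_2u_2(z_0)\le z_0 .
\]
Let $J$ be the first $k$ with $D_k=\infty$. Then $T_0\le S_J$ and $N:=\|X_{S_J}\|\le2+\sum_{k<J}(D_k+2)$. By H\"older's inequality, for small $t>0$,
\[
\E[z_0^{tN}]\le z_0^{2t}\sum_{k\ge0}\bigl(z_0^{3t}(1-q)^{1-t}\bigr)^k<\infty .
\]
On $[T_0>n]$ we have $\|X_n\|\le N+1$. So $\P[T_0>n]\le\P[N>\eps n]+\P[\|X_n\|\le\eps n+1]$, which is exponentially small for small $\eps$ by \eqref{eq:ballistic}.

Let $B$ be the event that the walk starts with an infinite $2$-excursion, so that $\P[B]=q$, and put $\Q:=\P[\,\cdot\mid B]$. If $n$ is a record and the shifted walk lies in $B$, then no vertex visited up to time $n$ is visited again. In that case the path up to time $n$ decides whether an earlier record is a regeneration time, and the later records are those of the shifted walk. By the Markov property, under both $\P$ and $\Q$, the walk shifted at $T_0$ is independent of the initial piece and has law $\Q$. Under $\Q$ the initial piece equals $\omega\in\mathcal W$ with probability $p(\omega)q/q$, and $\Q[T_0>n]\le\P[T_0>n]/q$. Iteration proves the claims.
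\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}(3)]
Proposition \ref{prop:type} gives \eqref{eq:hyp}. By Proposition \ref{prop:regen}, the strong law of large numbers and monotonicity of $\R_n$,
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\R_n}n=\frac{\E[\rho(\omega_1)]}{\E|\omega_1|}>0\quad\text{almost surely.}
\end{equation}
This number equals $\lim_{z\uparrow1}\mathcal R(z)$. By \eqref{eq:Gxx} we have $0\le G(x,x|z)-\gamma_z(x)\le C\bar s^{\|x\|}$, and under $\nu_z$ the word length tends to infinity in probability. So \eqref{eq:abel} and Lemma \ref{lem:abel} identify the limit as $\rr$.
\end{proof}

\subsection{The Null Recurrent Case}
Let $\kappa=1$. Then $\chi\equiv1$, $A_i=a_i$, $\pi_1+\pi_2=1$ and $a_i=\pi_j/\pi_i$.

\begin{Lemma}\label{lem:crit}
\begin{enumerate}
\item $1-\xi_i(z)\le C\sqrt{1-z}$ for $1/2\le z<1$.
\item Under \eqref{eq:llogl}, $(1-A_1(z)A_2(z))\log\frac1{1-z}\to0$ as $z\uparrow1$.
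\item Unless $|V_1|=|V_2|=2$, there is $\theta<1$ such that for all $x\in V$ and all finite $S\subset V$,
\[
\lambda(x)\le C\theta^{\|x\|},\qquad\sum_{y\in S}\lambda(y)\le C\log(2+|S|).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Solving \eqref{eq:eta} gives
\begin{equation}\label{eq:eta2}
\eta_i(z)=\frac{(1/z-1)(1+A_j(z))}{1-A_1(z)A_2(z)} .
\end{equation}
Write $y:=1-\xi_i(z)$. We have $\eta_i(z)\ge\alpha_iy$ and $1-A_1(z)A_2(z)\ge1-A_i(z)/a_i\ge y\,\P[\tau_i>1]/a_i$. This proves (1). Next,
\[
a_i-A_i(z)\le\E[\tau_i\min(1,y\tau_i)]\le\sqrt y\,\E[\tau_i]+\E[\tau_i;\tau_i>y^{-1/2}].
\]
Under \eqref{eq:llogl} the right hand side is $o(1/\log(1/y))$, so (2) follows from (1).

For (3), let $\theta^2:=\max_{V_1^\times}\lambda\cdot\max_{V_2^\times}\lambda$. Since $\lambda>0$ and some $V_i^\times$ has at least two elements, $\theta^2<a_1a_2=1$. This gives the first bound. By \eqref{eq:level}, the words of length at most $l$ have total mass at most $C(l+1)$. The longer words in $S$ have mass at most $C|S|\theta^l$. Choose $l$ of order $\log(2+|S|)$.
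\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}(2)]
We first decide when $\rr>0$. If $|V_1|=|V_2|=2$, then $\lambda(Z_l)\lambda(Z_{l+1})=1$ and $c\ge1$, so $\Gamma=\infty$ and $\rr=0$. Otherwise, let $N_g$ be the number of visits of $(Y_n)$ to $g\in V_i^\times$ before time $\tau_i$. Then $\E[N_g]=\lambda(g)$ and $\E[N_g\mid N_g\ge1]=\alpha_ic(g)$. Jensen's inequality gives
\[
\sum_g\lambda(g)\log(\alpha_ic(g))\le\sum_g\E[N_g\log N_g]\le\E[\tau_i\log\tau_i]<\infty .
\]
Hence $\log c(Z_k)=o(k)$ almost surely. By Lemma \ref{lem:crit}(3), $\Gamma<\infty$ almost surely, so $\rr>0$.

For the convergence, let $I_k$ be the indicator of $[X_k\notin\{X_0,\dots,X_{k-1}\}]$. Fix $n\ge4$ and put
\[
z:=1-n^{-1/2},\qquad U_m:=(1-z)\sum_{k\ge1}z^{k-1}I_{m+k}.
\]
We claim that there are deterministic $\eps_n\to0$ with
\begin{equation}\label{eq:window}
\bigl|\E[U_m\mid\F_m]-\rr\bigr|\le\eps_n\quad\text{almost surely, for all }m<n.
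\end{equation}

Cut the trajectory after time $m$ into \emph{moves}. A move from a vertex $v$ with $\delta(v)=i$ is either a single step of type $i$ or a complete $j$-excursion from $v$. A move from $o$ is a complete excursion of either type. By recurrence, the moves start at finite stopping times $m=\sigma_0<\sigma_1<\dots$. Put
\[
D_l:=\E\Bigl[\sum_{k=1}^{\sigma_{l+1}-\sigma_l}z^k\Bigm|\F_{\sigma_l}\Bigr],\qquad
D_l':=\E\Bigl[\sum_{k=1}^{\sigma_{l+1}-\sigma_l}z^kI_{\sigma_l+k}\Bigm|\F_{\sigma_l}\Bigr].
\]
Let $v:=X_{\sigma_l}$. Let $V(v):=V_j^*$ if $\delta(v)=i$, and $V(o):=V_1^*\cup V_2^*$. Let $S$ be the set of $x\in V(v)$ such that $vx$ has been visited by time $\sigma_l$. By Lemma \ref{lem:gf},
\[
D_l=\sum_{x\in V(v)}\lambda_z(x)+O(1),\qquad D_l'=\sum_{x\in V(v)\setminus S}\frac{\lambda_z(x)}{\gamma_z(x)}+O(1).
\]
Both error terms come from the last step of the move and lie in $[0,1]$. Lemma \ref{lem:abel} gives $D_l'\le(\rr+o(1))D_l$. Here and below, $o(1)$ is deterministic and independent of $m$ and $l$.

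If $|V_1|=|V_2|=2$, then $\rr=0$ and the matching lower bound is trivial. Otherwise suppose that $\sigma_l\le2n$. Then $|S|\le2n$, so
\[
\sum_{x\in S}\frac{\lambda_z(x)}{\gamma_z(x)}\le\sum_{x\in S}\lambda(x)\le C\log n
\]
by Lemma \ref{lem:crit}(3). By Lemma \ref{lem:crit}(2), $\log n=o(1)D_l$. In either case we obtain $|D_l'-\rr D_l|\le o(1)D_l$ on $[\sigma_l\le2n]$. Now
\[
\E\Bigl[\sum_lz^{\sigma_l-m}D_l\Bigm|\F_m\Bigr]=\frac z{1-z},\qquad
\E\Bigl[\sum_lz^{\sigma_l-m}D_l'\Bigm|\F_m\Bigr]=\frac z{1-z}\,\E[U_m\mid\F_m].
\]
The terms with $\sigma_l>2n$ contribute at most $z^n\cdot z/(1-z)$ to each expectation, and $z^n\to0$. This proves \eqref{eq:window}.

Exchanging the order of summation shows that $\sum_{m<n}U_m=\R_n+O(\sqrt n)$ deterministically. For fixed $k$, the variables $I_{m+k}-\E[I_{m+k}\mid\F_m]$ are bounded by $1$, and two of them are orthogonal if their indices $m$ differ by at least $k$. By Minkowski's and Jensen's inequalities,
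\[
\Bigl\|\sum_{m<n}\bigl(U_m-\E[U_m\mid\F_m]\bigr)\Bigr\|_2\le(1-z)\sum_{k\ge1}z^{k-1}\sqrt{2kn}\le\sqrt2\,n^{3/4}.
\]
Together with \eqref{eq:window}, this gives $\P[|\R_n/n-\rr|>\eps]=O(n^{-1/2})$ for every $\eps>0$. By the Borel--Cantelli lemma, $\R_n/n\to\rr$ almost surely along fourth powers. Monotonicity of $\R_n$ fills the gaps.
\end{proof}

\subsection{Optimality of the Moment Condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $t_1:=2$. For $k\ge2$ let $d_k:=2+t_1+\dots+t_{k-1}$, and choose an integer $t_k>t_{k-1}$ so large that
\[
\eps_k:=\frac{2^{-k}}{t_{k-1}\varphi(t_k)}\quad\text{satisfies}\quad\eps_k\log t_k\ge k\log d_k .
\]
Put $\eps_1:=1-\sum_{k\ge2}\eps_k$ and $q_k:=\eps_k/(t_k-1)$. The factor $V_1$ consists of directed cycles of lengths $t_1,t_2,\dots$ which meet only in $o_1$. From $o_1$ the chain enters the $k$-th cycle with probability $q_k$, and it stays at $o_1$ with the remaining probability. The factor $V_2$ is a star with two equally likely leaves, and $\alpha_1=\alpha_2=1/2$. Then $a_1=\sum_k\eps_k=1=a_2$ and $\E[\tau_i\varphi(\tau_i)]<\infty$. Moreover,
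\[
A_1(z)=\sum_kq_k\sum_{n=1}^{t_k-1}\xi_1(z)^n,\quad A_2(z)=\xi_2(z),\quad\sum_{h\ge k}q_h\le\frac2{t_k},\quad\sum_{h>k}\eps_h\le\frac1{t_k}.
\]
It suffices to show that $\mathcal R(z)$ has no limit as $z\uparrow1$.

First take $z=1-t_k^{-1/2}$ and $l:=\lfloor\log t_k/(8\log d_k)\rfloor$, so that $\eps_kl\to\infty$. Since $\xi_1(z)\le z$, for large $k$ we have
\[
A_1(z)A_2(z)\le1-\eps_k+2t_k^{-1/2}\le1-\eps_k/2 .
\]
By \eqref{eq:nu}, $\nu_z(\|x\|>2l)\to0$. The geometric time has mean at most $t_k^{1/2}$. So the words containing a letter from a cycle of index at least $k$ have $\nu_z$-measure at most $2t_k^{-1/2}$. At most $d_k^{2l}\le t_k^{1/4}$ words remain, and each contributes at most $1-z$ to \eqref{eq:abel}. Hence $\mathcal R(z)\to0$ along this sequence.

Now take $z=1-t_k^{-4}$ and $l:=\lceil4\log_2t_k\rceil$. By Lemma \ref{lem:crit}(1), $1-\xi_i(z)\le Ct_k^{-2}$. Therefore
\[
1-A_1(z)A_2(z)\le t_k(1-\xi_1(z))+\frac1{t_k}+1-\xi_2(z)\le\frac C{t_k},
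\]
and $\nu_z(\|x\|>2l)\to1$ by \eqref{eq:nu}. In this example $c\equiv2$ and $\lambda(x)\le2^{-\lfloor\|x\|/2\rfloor}$, so $\gamma\le8$. For $\|x\|>2l$, \eqref{eq:Gxx} gives $G(x,x|z)\le8+2^{-l}/(1-z)\le9$. Hence $\liminf\mathcal R(z)\ge1/9$ along this sequence.
\end{proof}

\section{Central Limit Theorem and Critical Fluctuations}\label{sec:clt}

\subsection{The Transient Case}

\begin{proof}[Proof of Theorem \ref{thm:clt}(1)]
The variables $\rho(\omega_k)-\rr|\omega_k|$ are i.i.d., centred by \eqref{eq:ratio}, and square integrable. The number of pieces completed by time $n$ is almost surely asymptotic to $n/\E|\omega_1|$. The sum of these variables over the completed pieces differs from $\R_n-n\rr$ by at most $C(T_0+\max_{k\le n+1}|\omega_k|)$, which is $O(\log n)$ almost surely. Anscombe's theorem gives the convergence, with
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\E\bigl[(\rho(\omega_1)-\rr|\omega_1|)^2\bigr]}{\E|\omega_1|}.
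\end{equation}
If no factor has a closed path, then neither has $V$, so $\R_n=n+1$ and $\sigma=0$.

Conversely, let $\sigma=0$. Choose $g_i\in V_i^\times$ with $p_i(o_i,g_i)>0$. The piece $(o,g_2,g_2g_1)$ shows that $\rr=1$. Hence $\rho(\omega_k)=|\omega_k|$ almost surely, and the walk is self-avoiding under $\Q$. On the other hand, consider a finite path of positive probability which starts with a step of type $2$ and does not return to $o$. It has positive $\Q$-probability, because an infinite excursion may start at its endpoint. Such a path can contain a copy of any closed path of a factor. So the factors have no closed paths.
\end{proof}

\subsection{The Null Recurrent Case}
For the rest of this section we work under the assumptions of Theorem \ref{thm:clt}(2). We shall see that the ranges of the single excursions from $o$ add up to $n\rr+O(\sqrt n)$. The leading correction comes from the overlap between different excursions.

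By \eqref{eq:U}, $\tau_i$ has an exponential tail, uniformly in the starting point. For $g,b\in V_i^\times$ put $K_i(g,b):=\sum_{n\ge0}\P_g[Y_n=b,\tau_i>n]$. Then $\sum_bK_i(g,b)\le C$. In particular $c$ is bounded, and so is $\gamma$, by \eqref{eq:gamma} and Lemma \ref{lem:crit}(3). Put $\beta(x):=1/\gamma(x)$ for $x\ne o$ and $\beta(o):=0$. Let $N_n$ be the number of returns to $o$ up to time $n$.

\begin{Lemma}\label{lem:local}
We have $\E[N_n]\le C\sqrt n$ and $N_n/\sqrt n\xrightarrow{\mathcal D}\varsigma|\mathcal N|$.
\end{Lemma}

\begin{proof}
Write $G:=G(o,o|z)$ and let $z\uparrow1$. By \eqref{eq:nu} and \eqref{eq:eta2}, $1/\eta_i(z)=z(1+A_i(z))G$. So $1-\xi_i(z)\sim\pi_i/(\alpha_iG)$. Also $a_i-A_i(z)\sim\frac12(1-\xi_i(z))\E[\tau_i(\tau_i-1)]$. Inserting this in \eqref{eq:nu} gives
\[
\frac{(1-z)G}{\pi_1\pi_2}\sim1-A_1(z)A_2(z)\sim\frac1G\sum_{i}\frac{\pi_i^2\,\E[\tau_i(\tau_i-1)]}{2\alpha_i\pi_j},
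\]
that is, $G\sim\varsigma/\sqrt{2(1-z)}$. The bound on $\E[N_n]$ follows with $z=1-1/n$.

The return time to $o$ has generating function $1-1/G$. Hence the time of the $L$-th return, divided by $L^2$, has a Laplace transform converging to $\exp(-\sqrt{2t}/\varsigma)$. This is the Laplace transform of $(\varsigma\mathcal N)^{-2}$. Since $N_n\ge L$ exactly when the $L$-th return occurs by time $n$, the claim follows.
\end{proof}

\begin{Lemma}\label{lem:tail}
Uniformly in $m\ge1$ and in $w\in V$ with $\delta(w)\ne i$,
\[
\sum_{k\ge m}\P_w\bigl[X_k\in wV_i,\ X_1,\dots,X_k\ne o\bigr]\le\frac C{\sqrt m}.
\]
\end{Lemma}

\begin{proof}
The summands, taken over all $k\ge0$, have generating function $\Psi(z)=\gamma_z(w)(1+A_i(z))$, where we read $\gamma_z(o)$ as $1$. By the uniform exponential tails and Lemma \ref{lem:crit}(1), each of the differences $a_i-A_i(z)$, $\lambda(g)-\lambda_z(g)$, $1-\chi_z(g)$ and $c(g)-c_z(g)$ is at most $C\sqrt{1-z}$, uniformly in the letter $g$.

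In the term of \eqref{eq:gamma} whose product runs over $l$ letters, change $z$ to $1$ in one factor at a time. By Lemma \ref{lem:crit}(3), this term increases by at most $C(l+1)\theta^l\sqrt{1-z}$. Summing over $l$ gives $\Psi(1)-\Psi(z)\le C\sqrt{1-z}$. For $m\ge2$ take $z=1-1/m$ and use $1-z^k\ge1/2$ for $k\ge m$. The case $m=1$ follows from $\Psi(1)\le C$.
\end{proof}

Put $\rr_i:=\E[1/\Gamma\mid Z_0\in V_i^\times]$, so that $a_i\rr_i+\rr_j=(1+a_i)\rr$. Let $\delta(v)\ne i$ and $y\in V_i^*$ with $\|y\|=l$. Then $0\le\gamma(vy)-\gamma(y)\le C\theta^l$, and likewise $0\le\Gamma-\Gamma_l\le C\theta^l$. Hence, uniformly in $v$,
\begin{equation}\label{eq:levelbeta}
\sum_{y\in V_i^*,\,\|y\|=l}\lambda(y)\beta(vy)=O(\theta^l)+\begin{cases}a_i\rr_i,&l\text{ odd},\\ \rr_j,&l\text{ even}.\end{cases}
\end{equation}

\begin{Lemma}\label{lem:poisson}
$\E\bigl|\sum_{k<n}\beta(X_k)-n\rr\bigr|\le C\sqrt n$.
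\end{Lemma}

\begin{proof}
For a bounded function $\phi$ on $V\setminus\{o\}$, define $h_\phi(o):=0$ and
\[
h_\phi(wg):=h_\phi(w)+\frac1{\alpha_i}\sum_{b\in V_i^\times}K_i(g,b)\phi(wb)\qquad(\delta(w)\ne i,\ g\in V_i^\times).
\]
This function has bounded increments along the walk, and $|h_\phi(x)|\le C\|x\|$. With $g'$ ranging over $V_i^\times$, we have $\sum_{g'}p_i(g,g')K_i(g',b)=K_i(g,b)-\mathbf 1_{g=b}$ and $\sum_{g'}p_i(o_i,g')K_i(g',b)=\lambda(b)$. It follows that
\begin{equation}\label{eq:poisson}
h_\phi(x)-Ph_\phi(x)=\phi(x)-\sum_{b\in V_j^\times}\lambda(b)\phi(xb)\qquad\text{if }\delta(x)=i.
\end{equation}

First take $\phi(x):=\pi_{\delta(x)}$. Then $h_\phi$ is harmonic outside $o$, and $h_\phi(x)\ge\min(\pi_1,\pi_2)\|x\|$. Therefore $\E\|X_n\|\le C\,\E[1+N_n]\le C'\sqrt n$.

Next take, for $\delta(x)=i$,
\[
\phi(x):=\lim_{s\uparrow1}\sum_{y\in V_j^*\cup\{o\}}s^{\|y\|}\lambda(y)\bigl(\beta(xy)-\rr\bigr).
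\]
By \eqref{eq:level} and \eqref{eq:levelbeta}, the words $y$ of length $l\ge1$ contribute $s^l\bigl((-1)^l(\rr_i-\rr)+O(\theta^l)\bigr)$. So the sums are bounded uniformly in $x$ and $s$, and the limit exists. Splitting off the first letter of $y$ and using dominated convergence shows that the right hand side of \eqref{eq:poisson} equals $\beta(x)-\rr$. Hence $\sum_{k<n}(\beta(X_k)-\rr)$ is the sum of a martingale with bounded increments, of $-h_\phi(X_n)$, and of a term $O(1+N_n)$. Each of these has $L^1$-norm $O(\sqrt n)$.
\end{proof}

Let $\R_n'$ be the sum, over the excursions from $o$, of the number of distinct vertices other than $o$ which the excursion has visited by time $n$.

\begin{Lemma}\label{lem:mart}
$\E\bigl|\R_n'-\sum_{k<n}\beta(X_k)\bigr|\le C\sqrt n$.
\end{Lemma}

\begin{proof}
Let $\mathcal S_k$ be the set of vertices visited after the last visit to $o$ and up to time $k$. It is empty if $X_k=o$. For $x\ne o$, let $h_x(v)$ be the probability of hitting $x$ before $o$ when starting at $v$, time $0$ included. Then $Ph_x(v)=h_x(v)-\beta(x)\mathbf 1_{v=x}$ for $v\ne o$. Put $\Phi_k:=\sum_{x\in\mathcal S_k}h_x(X_k)$. In all cases
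\[
\Phi_{k+1}=\sum_{x\in\mathcal S_k}h_x(X_{k+1})+\R'_{k+1}-\R'_k .
\]
Consequently
\[
\R_n'-\sum_{k<n}\beta(X_k)=\Phi_n-\sum_{k<n}\Delta_k,\qquad\Delta_k:=\sum_{x\in\mathcal S_k}\bigl(h_x(X_{k+1})-Ph_x(X_k)\bigr),
\]
and the $\Delta_k$ are martingale differences.

Given $\F_n$, the variable $\Phi_n$ is the expected number of vertices of $\mathcal S_n$ which the current excursion visits at some time $\ge n$. Decompose according to the time $l\le n$ at which this excursion first visited such a vertex. Lemma \ref{lem:tail} gives $\E[\Phi_n]\le\sum_{l\le n}C(n-l+1)^{-1/2}\le C'\sqrt n$.

It remains to show that $\sum_{k<n}\E[\Delta_k^2]\le Cn$. Let $wV_i$ be the block in which the step from time $k$ to $k+1$ is made, and put $J_k:=|\mathcal S_k\cap wV_i^*|$. Let $g\in V_i^\times$. By recurrence, $h_x(wg)=h_x(w)$ for $x\notin wV_i^*$. For $x=wby$ with $b\in V_i^\times$, bounding a hitting probability by an expected number of visits gives
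\[
0\le h_x(wg)-h_x(w)\le\P_{wg}[\text{hit $x$ before $w$}]\le K_i(g,b)\lambda(y)/\alpha_i .
\]
Sum over $y$ with Lemma \ref{lem:crit}(3), and then over $b$. This yields
\[
\Bigl|\sum_{x\in\mathcal S_k}\bigl(h_x(X_{k+1})-h_x(X_k)\bigr)\Bigr|\le C\log(2+J_k).
\]
Since $\Delta_k$ is this sum minus its conditional mean, $\E[\Delta_k^2]\le C\,\E[\log^2(2+J_k)]$.

If $J_k\ge m\ge1$, there is a time $l\le k-m$ with $X_l=w$ and $X_{l+1},\dots,X_k\ne o$, while $X_k\in wV_i$. By the Markov property at time $l$ and Lemma \ref{lem:tail}, $\sum_{k<n}\P[J_k\ge m]\le Cn/\sqrt m$. Hence
\[
\sum_{k<n}\E[\Delta_k^2]\le Cn\sum_{m\ge1}m^{-3/2}\log(2+m)\le C'n.\qedhere
\]
\end{proof}

For integers $L\ge1$, let $M_x(L)$ be the number of the first $L$ excursions from $o$ which visit $x\ne o$. By Lemma \ref{lem:gf} it is binomial with parameters $L$ and $\lambda(x)\beta(x)$. The \emph{overlap} is $\mathbf O(L):=\sum_{x\ne o}(M_x(L)-1)^+$, and $\mathbf O(0):=0$. For real $L\ge1$ put
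\[
\mathcal D_L:=\{x\ne o:\lambda(x)\ge1/L\},\qquad\Lambda(L):=\sum_{x\in\mathcal D_L}\lambda(x)\beta(x).
\]

\begin{Lemma}\label{lem:overlap}
The function $\Lambda$ is slowly varying and tends to infinity, and $\Lambda(L)/\log L\to\rr/(\pi_1\pi_2H)$. Moreover, $\mathbf O(L)/(L\Lambda(L))\to1$ in probability.
\end{Lemma}

\begin{proof}
Let $W$ be an infinite word starting in $V_i^\times$, with independent letters of laws $\mu_i$ and $\mu_j$ alternately. Let $W_l$ be its prefix of length $l$. On the words of length $l$ in $V_i^*$, the measure $\lambda$ is $a_i$ or $1$ times the law of $W_l$. Since $\lambda(W_{l+2})\le\theta^2\lambda(W_l)$, only boundedly many of the $\lambda(W_l)$ lie in any interval $[t,2t)$. Therefore
\[
\sum_{x:\ t\le\lambda(x)<2t}\lambda(x)\le C\qquad\text{for all }t>0.
\]
Summing over dyadic intervals gives
\[
\Lambda(2L)-\Lambda(L)\le C,\qquad|\mathcal D_L|\le CL,\qquad\sum_{x\ne o,\,x\notin\mathcal D_L}\lambda(x)^2\le C/L .
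\]
As $\beta$ is bounded below on $V\setminus\{o\}$ and $\sum_x\lambda(x)=\infty$, the non-decreasing function $\Lambda$ tends to infinity. So it is slowly varying.

We have $\E[(M_x(L)-1)^+]\le\E\binom{M_x(L)}2\le L^2\lambda(x)^2$. Hence $\mathbf O(L)$ differs from $\sum_{x\in\mathcal D_L}M_x(L)$ by at most $CL$ in $L^1$. The latter is a sum of $L$ i.i.d.\ variables with mean $\Lambda(L)$ and values in $[0,|\mathcal D_L|]$. Its variance is therefore at most $CL^2\Lambda(L)$. Chebyshev's inequality proves the last claim.

Finally, $a_1a_2=1$ and the law of large numbers give $-l^{-1}\log\lambda(W_l)\to H/2$. The set $\mathcal D_L$ contains no word longer than $C\log(2L)$. Let $H<\infty$ and $\eps>0$. Then $\P[W_l\in\mathcal D_L]$ tends to $1$ uniformly for $l\le(2-\eps)\log L/H$, and to $0$ uniformly for $l\ge(2+\eps)\log L/H$. By \eqref{eq:levelbeta}, the sum of $\lambda\beta$ over all words of length $l$ or $l+1$ tends to $(2+a_1+a_2)\rr=\rr/(\pi_1\pi_2)$. This gives the asymptotics of $\Lambda$. If $H=\infty$, the probability tends to $0$ uniformly for $l\ge\eps\log L$, so $\Lambda(L)=o(\log L)$.
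\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}(2)]
By the definitions,
\[
\mathbf O(N_n)\le\R_n'+1-\R_n\le\mathbf O(N_n+1).
\]
By Lemma \ref{lem:overlap}, $\mathbf O(\lfloor t\sqrt n\rfloor)/(\sqrt n\Lambda(\sqrt n))\to t$ in probability for each $t\ge0$. As $\mathbf O$ is monotone, this holds uniformly for $t$ in compact sets. Since $N_n/\sqrt n$ is tight,
\[
\frac{\R_n'-\R_n}{\sqrt n\,\Lambda(\sqrt n)}-\frac{N_n}{\sqrt n}\to0\quad\text{in probability.}
\]
Lemmas \ref{lem:poisson} and \ref{lem:mart} give $\E|\R_n'-n\rr|\le C\sqrt n$, and $\Lambda(\sqrt n)\to\infty$. Lemma \ref{lem:local} completes the proof.
\end{proof}

\section{Analyticity of the Asymptotic Range}\label{sec:analytic}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $Q^0=(\alpha_1P_1,\alpha_2P_2)$ be transient. Openness follows from Proposition \ref{prop:type}. Neither the case $\kappa>1$ of that proposition nor Proposition \ref{prop:regen} uses accessibility.

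For $Q$ in the complexification of $\mathfrak B$ and $\omega\in\mathcal W$, let $Q(\omega)$ be the product of the entries of $Q$ along $\omega$. For $F:\mathcal W\to\mathbb R$ with $|F(\omega)|\le|\omega|^2$, put
\[
\Psi_F(Q):=\sum_{n\ge1}\ \sum_{\omega\in\mathcal W,\,|\omega|=n}F(\omega)Q(\omega).
\]
The inner sum is a continuous homogeneous polynomial of degree $n$ in $Q$, bounded by $n^2(2\|Q\|)^n$.

Suppose that $\|Q-Q^0\|<\eps\min(\alpha_1,\alpha_2)$. With absolute values taken entrywise, the matrix $P_i+|Q_i-\alpha_iP_i|/\alpha_i$ has row sums at most $1+\eps$. Increase its diagonal until it has the form $(1+\eps)P_i'$ with $P_i'$ stochastic. Then $\|P_i'-P_i\|\le2\eps$ and $|Q_i|\le(1+\eps)\alpha_iP_i'$. Let $\P'$ be the law of the walk $(\alpha_1P_1',\alpha_2P_2')$. By Proposition \ref{prop:regen} there are $C$ and $\vartheta<1$, independent of $Q$ and of all small $\eps$, such that
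\[
\sum_{\omega\in\mathcal W,\,|\omega|=n}|Q(\omega)|\le(1+\eps)^n\,\P'[|\omega_1|=n]\le C(1+\eps)^n\vartheta^n .
\]
If $(1+\eps)\vartheta<1$, the series for $\Psi_F$ converges uniformly on this complex ball. So $\Psi_F$ is holomorphic there, and it is real on real matrices.

When $Q$ is a walk near $Q^0$, we have $\Psi_F(Q)=\E[F(\omega_1)]$. By \eqref{eq:ratio} and \eqref{eq:sigma}, both $\rr$ and $\sigma^2$ are polynomials in finitely many $\Psi_F$ and in $1/\Psi_{|\cdot|}$. Since $\Psi_{|\cdot|}(Q^0)=\E|\omega_1|>0$, the theorem follows.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection*{Examples}
Let both factors be stars with $d\ge2$ equally likely leaves, and let $\alpha_1=1/2$. The walk is recurrent, with $c\equiv2$ and $\lambda\equiv1/d$ on letters. We obtain
\[
\frac{\R_n}n\to\rr=\frac{d-1}{2d}\ \text{ almost surely},\qquad\frac{n\rr-\R_n}{\sqrt n\log n}\xrightarrow{\mathcal D}\frac{\rr}{\log d}\,|\mathcal N| .
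\]
The value of $\rr$ agrees with the one arising in \cite{AR}. Stars are irreducible and reversible, so these two properties of the factors do not by themselves imply \eqref{eq:hyp}.

For a transient free product of groups, $G(g,g|1)=G(o,o|1)$ for every letter $g$. Iterating $G(o,o|1)=c(g)+\chi(g)\lambda(g)G(o,o|1)$ gives $\Gamma=G(o,o|1)$, so \eqref{eq:formula} reduces to the classical formula.

In \cite[Section 3]{G22}, the failure of the classical formula is shown by an example with $p_1(o_1,a)=p_1(a,a)=1$, $p_2(o_2,b)=p_2(b,b')=p_2(b',b)=1$ and $\alpha_1=1/2$. The bound obtained there is $\rr\le31/32$. Here $\xi_i=1/2$, $A_i=1$, $\chi\equiv0$, $c(a)=2$ and $c(b)=c(b')=4/3$, so \eqref{eq:formula} gives $\rr=5/8$.

\subsection*{Further consequences}
By Proposition \ref{prop:type}, hypothesis \eqref{eq:hyp} may also be replaced by transience in \cite{G24,G25,GO}. Products of more than two factors are covered by writing $V_1*\dots*V_m=V_1*(V_2*\dots*V_m)$, since our factors may be infinite. For $m\ge3$ loop-free factors the second factor is not a star, so $\kappa>1$.

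\subsection*{What is not proved}
For $\kappa=1$, the upper bound in the proof of Theorem \ref{thm:lln}(2) does not use \eqref{eq:llogl}. Thus $\limsup\R_n/n\le\rr$ always holds. Theorem \ref{thm:sharp} shows that no weaker moment condition guarantees convergence, but we do not characterise the individual walks violating \eqref{eq:llogl} for which $\R_n/n$ converges. Nor do we treat the fluctuations of null recurrent walks violating \eqref{eq:U}. Both questions arise only if there are loops and some factor is infinite.

\end{document}
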